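\documentclass[3p]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathtt{X}}
\newcommand{\F}{\mathtt{F}}
\newcommand{\G}{\mathtt{G}}
\newcommand{\U}{\mathtt{U}}
\newcommand{\again}{\Diamond}
\newcommand{\store}{{\downarrow}}
\newcommand{\test}{{\uparrow}}
\newcommand{\up}{{+}}
\newcommand{\down}{{-}}
\newcommand{\inc}{\mathtt{inc}}
\newcommand{\dec}{\mathtt{dec}}
\newcommand{\ifzero}{\mathtt{ifzero}}
\newcommand{\cnt}{\mathrm{count}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\LTL}{\mathrm{LTL}^{\downarrow}}
\newcommand{\MCL}{\mathrm{MC(LTL)}}
\newcommand{\MCF}{\mathrm{MC(FO)}}
\newcommand{\PMCL}{\mathrm{PureMC(LTL)}}
\newcommand{\PMCF}{\mathrm{PureMC(FO)}}
\newcommand{\pspace}{\textsc{PSpace}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
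\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\begin{frontmatter}
\title{A short proof that model checking freeze LTL\\
over one-counter automata is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Demri, Lazi\'c and Sangnier proved that model checking LTL with registers over
one-counter automata is $\Sigma^0_1$-complete for finite runs and
$\Sigma^1_1$-complete for infinite runs, already with one register, the operators
$\X$ and $\F$, and no propositional variables. We give a short proof of this theorem.
A zero-test of a Minsky machine is treated as an increment and a decrement that carry
the same number, and a one-line formula makes the numbers consecutive. A single
automaton construction then yields all the known refinements from their paper,
including those for weakly deterministic automata and for two-variable first-order
logic. The temporal formula does not depend on the simulated machine. For completeness,
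we also give a condensed proof of their \pspace-completeness theorem for deterministic
automata.
\end{abstract}
\end{frontmatter}

\section{Introduction}

\textit{Logics for data words.}
A run of a one-counter automaton is a data word: each position has a control state,
taken from a finite set, and a counter value, taken from an infinite one. Two standard
logics compare such values for equality. Freeze LTL stores them in registers, and
first-order logic uses a binary predicate $\sim$. Over finite data words,
satisfiability is decidable with one register~\cite{DL09} and with two
variables~\cite{BDMSS11}. The main theorem of Demri, Lazi\'c and Sangnier~\cite{DLS10}
is that both fragments become undecidable when the data word has to be a run of a given
one-counter automaton. Later work has treated other classes of
machines~\cite{DS10}, metric logics~\cite{Quaas13,FLQ17} and the decidable flat
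fragment~\cite{LMOPW18,BQS19}.

\textit{Our motivations.}
The proof in~\cite{DLS10}, of which we know no earlier simplification, has several
layers. A Minsky machine is simulated with three gadgets and eight groups of temporal
constraints per counter. Propositional variables are then removed by a purification
lemma, whose proof distinguishes eighteen cases. One more transformation gives weak
determinism, and a translation from~\cite{DL09} gives the two-variable result. Our aim
is to replace these layers by one reduction that is easy to check in full.

\textit{Our contribution.}
We start from the same two problems as~\cite{DLS10}, halting and recurrence for Minsky
machines, and the undecidability proof uses no other external result. It rests on
three observations.
\begin{itemize}
\item Number the increments of a counter consecutively, and its decrements too. If a
zero-test is counted \emph{in both sequences}, then it succeeds exactly when it gets
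the same number in both. So zero-tests need no gadget or constraint of their own
(Lemma~\ref{lem-heights}).
\item Numbers are consecutive as soon as none is repeated and each number $n$, except
the last, is followed \emph{at some point} by $n+1$ (Lemma~\ref{lem-count}). One step
of the automaton supplies the value $n+1$, so this is expressible with $\X$ and $\F$.
\item An instruction can be shown by the length of a zigzag of the counter, and its
number by the height of that zigzag. The one-counter automaton is then just the control
graph of the machine, written in a prefix code. It is weakly deterministic by
construction, and the formula has no need to mention its states
(Lemma~\ref{lem-runs}).
\end{itemize}

Several ingredients are inherited. Numbering increments and decrements by consecutive
counter values is done in~\cite{DLS10}, where the underlying principle is attributed to
David~\cite{David04}. Making finite information visible through a pattern of counter
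values is the idea of the purification lemma of~\cite{DLS10}. Our modality $\again$ is
familiar from logics of repeating values~\cite{DFP13}. Our automaton has no zero-tests,
but undecidability without them was already known; see~\cite{DS10} and the discussion
of Theorem~4.11 in~\cite{Quaas14}. Finally, our treatment of deterministic automata
follows the strategy of~\cite{DLS10} and only shortens it. It is included so that all
the results in Figure~\ref{fig-summary} are proved here. These results are all due
to~\cite{DLS10}, except that the pure first-order ones are stated there with four
variables.

\begin{figure}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
\pspace-complete & $\Sigma^0_1$-complete & $\Sigma^1_1$-complete\\
(deterministic) & (even if weakly deterministic) & (even if weakly deterministic)\\
\hline
$\MCL^*$, $\MCL^\omega$ & $\MCL^*_1[\X,\F]$ & $\MCL^\omega_1[\X,\F]$\\
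$\PMCL^*[\X,\F]$, $\PMCL^\omega[\F]$ & $\PMCL^*_1[\X,\F]$ & $\PMCL^\omega_1[\X,\F]$\\
\hline
$\MCF^*$, $\MCF^\omega$ & $\MCF^*_2[\sim,<]$ & $\MCF^\omega_2[\sim,<]$\\
$\PMCF^*$, $\PMCF^\omega[\sim,<]$ & $\PMCF^*_3$ & $\PMCF^\omega_3$\\
\hline
\end{tabular}
\caption{The results proved in this paper}
\label{fig-summary}
\end{figure}

\textit{Plan of the paper.}
Sect.~\ref{sec-prelim} fixes the notation and states the results that we quote.
Sect.~\ref{sec-det} deals with deterministic automata. The main theorem is proved in
Sect.~\ref{sec-nondet}, which does not depend on Sect.~\ref{sec-det}.

\section{Preliminaries}
\label{sec-prelim}

\subsection{One-counter automata and Minsky machines}

A \emph{one-counter automaton} $\A=\langle Q,q_I,\delta,F\rangle$ is a finite automaton
whose transitions are labelled by $\inc$, $\dec$ or $\ifzero$. These act on a counter
with values in $\Nat$: $\inc$ adds one, $\dec$ subtracts one from a positive value, and
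$\ifzero$ requires the value $0$ and keeps it. A \emph{run} is a sequence of
configurations $\pair{q_0}{n_0}\pair{q_1}{n_1}\cdots$ that starts at $\pair{q_I}{0}$
and follows the transitions. For all automata in this paper, a finite run is
\emph{accepting} if it ends in $F$, and an infinite one if it visits $F$ infinitely
often.

We call $\A$ \emph{weakly deterministic} if no state has two outgoing transitions with
the same label. It is \emph{deterministic} if moreover the set of labels leaving each
state is $\emptyset$, $\{\inc\}$ or $\{\dec,\ifzero\}$.

A \emph{Minsky machine} is a nondeterministic finite automaton over the six letters
$a_c,b_c,z_c$ ($c=1,2$), which stand for the increment, decrement and zero-test of
counter $c$. (A test for a nonzero value is written $b_ca_c$.) We write $|u|_S$ for the
number of occurrences in $u$ of a letter, or of a set of letters, $S$. The
\emph{value} of counter $c$ after a finite word $u$ is $|u|_{a_c}-|u|_{b_c}$. A finite
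or infinite word is \emph{valid} if, for $c=1,2$, this value is nonnegative after every
finite prefix and is zero after every prefix ending with $z_c$. In these terms, the
classical results on halting and recurrence read as follows.

\begin{theorem}[\cite{Minsky67,AH94}]
\label{thm-minsky}
Whether a given Minsky machine accepts some valid finite word is $\Sigma^0_1$-hard.
Whether it accepts some valid infinite word is $\Sigma^1_1$-hard.
\end{theorem}

\subsection{LTL over data words}

The formulae of $\LTL$ are given by
\[
\phi ::= q \mid \test_r \mid \neg\phi \mid \phi\wedge\phi \mid \X\phi
\mid \phi\,\U\,\phi \mid \store_r\phi ,
\]
where $q\in Q$ and $r\geq1$ is a register. They are evaluated at a position $i$ of a
run. The atom $q$ says that $q_i=q$, and $\test_r$ says that register $r$ contains
$n_i$. The formula $\store_r\phi$ evaluates $\phi$ after writing $n_i$ in register $r$.
The formula $\X\phi$ says that position $i+1$ exists and satisfies $\phi$, and $\U$ is
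the usual until. The derived formula $\F\phi$ [resp.\ $\G\phi$] says that $\phi$ holds
at some [resp.\ every] position $j\geq i$. In a \emph{sentence}, every $\test_r$ is in
the scope of some $\store_r$, so its truth depends on the position only. A formula is
\emph{pure} if it has no atom $q$. We omit $r$ when there is one register.

We write $\A\models^*\phi$ [resp.\ $\A\models^\omega\phi$] if some finite [resp.\
infinite] accepting run of $\A$ satisfies the sentence $\phi$ at position $0$. Deciding
this, given $\A$ and $\phi$, is the problem $\MCL^*$ [resp.\ $\MCL^\omega$]. A subscript
bounds the number of registers, brackets list the permitted temporal operators, and the
prefix ``Pure'' restricts the input to pure sentences.

\subsection{First-order logic over data words}

In $\mathrm{FO}(\sim,<,+1)$, variables range over the positions of a run. The atoms are
$x<y$, $x=y+1$, $q(x)$ (meaning $q_x=q$) and $x\sim y$ (meaning $n_x=n_y$). The problems
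$\MCF^*$ and $\MCF^\omega$ and their pure versions are defined as above. Now a subscript
bounds the number of variables and brackets list the permitted binary predicates.
Writing out the semantics translates a sentence of $\LTL$ into an equivalent first-order
sentence in polynomial time. This preserves purity and uses $+1$ only for $\X$.

The following result is used in Sect.~\ref{sec-det} only.

\begin{theorem}[{\cite[Proposition 4.2]{MS03}}]
\label{thm-path}
Given finite words $s$ and $t\neq\varepsilon$ and a first-order sentence $\psi$ without
$\sim$, one can decide whether $s\,t^\omega\models\psi$ in space polynomial in
$|s|+|t|+|\psi|$.
\end{theorem}

\section{Model checking deterministic one-counter automata}
\label{sec-det}

A deterministic automaton has a unique maximal run. We first describe its shape.

\begin{lemma}
\label{lem-lasso}
Let $\A$ be deterministic with $m$ states. If its maximal run has more than $m^2$
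positions, then it is infinite, and one can compute in polynomial time $K,d\geq0$ and
$p\geq1$ such that $K+p\leq m^2$ and $\pair{q_{i+p}}{n_{i+p}}=\pair{q_i}{n_i+d}$ for
all $i\geq K$.
\end{lemma}

\begin{proof}
If $n_0,\ldots,n_{m^2}$ are all below $m$, a configuration repeats and we take $d=0$.
Otherwise $n_j=m$ for some $j\leq m^2$. For each $v\leq m$, consider the last position
up to $j$ with value $v$. Two of these $m+1$ positions, say $K<K+p$, have the same
state. The counter exceeds $n_K$ at positions $K+1,\ldots,K+p$, so the cycle from $K$ to
$K+p$ contains no $\ifzero$ and has an effect $d>0$. It can therefore be repeated
forever, and by determinism it is.
\end{proof}

\begin{theorem}
\label{thm-det}
Over deterministic one-counter automata, the problems in the first column of
Figure~\ref{fig-summary} are \pspace-complete.
\end{theorem}

\begin{proof}
By the translation above, it suffices to prove the lower bounds for pure $\LTL$ and the
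upper bounds for first-order logic.

\emph{Lower bounds.} Let $Q_1p_1\cdots Q_kp_k\,\Psi$ be a quantified Boolean formula.
Take an automaton whose infinite run is accepting and has counter values $(01)^\omega$,
and the sentence $\store_{k+1}\,O_1\store_1\cdots O_k\store_k\,\Psi'$. Here $O_i$ is
$\F$ if $Q_i=\exists$ and $\G$ otherwise, and $\Psi'$ is $\Psi$ with each $p_i$ replaced
by $\test_i\Leftrightarrow\test_{k+1}$. At any position, this equivalence says that
register $i$ contains $0$. Each $O_i$ ranges over both counter values, so the sentence
holds iff the Boolean formula is true. For finite runs, take an automaton whose only
accepting run has positions $0,\ldots,k$ and values $0,1,0,\ldots$, and restrict $O_i$
to the positions satisfying $\X^{k-i}\top$. These are the positions up to $i$, so $O_i$
always has both $i-1$ and $i$ in its range.

\emph{Upper bounds.} Let $\phi$ be a first-order sentence. If the maximal run has at
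most $m^2$ positions, we evaluate $\phi$ on each accepting prefix, in polynomial space.
Otherwise we apply Lemma~\ref{lem-lasso}, put $N=K+p$, and consider the word
$\sigma=0\cdots(K-1)\,(K\cdots(N-1))^\omega$ over $\{0,\ldots,N-1\}$. We express the
atoms $q(x)$ and $x\sim y$ over $\sigma$, by formulae of polynomial size.

The letter $\sigma(x)$ determines $q_x$. If $d=0$ it also determines $n_x$, and both
atoms become disjunctions over letters or pairs of letters. Suppose $d>0$. For $e\geq0$,
periodicity shows that $n_x=n_{x+e}$ iff $n_{\sigma(x)}=n_{\sigma(x)+e}$. This forces
$e<N^2$, because $n_{\sigma(x)}\leq\sigma(x)<N$, whereas $n_j\geq Nd\geq N$ for
$j\geq N^2\geq K+Np$. So $x\sim y$ is expressed by $\theta(x,y)\vee\theta(y,x)$, where
\[
\theta(x,y)=\bigvee\{\, i(x)\wedge y=x+e \;:\; i<N,\ e<N^2,\ n_i=n_{i+e}\,\}.
\]
For infinite runs, we conjoin to $\phi$ a sentence saying that $F$ is visited infinitely
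often. For finite runs, we quantify existentially over a position with state in $F$ and
relativize $\phi$ to the positions up to it. In both cases we then substitute for the
atoms and apply Theorem~\ref{thm-path} to $\sigma$.
\end{proof}

\section{Model checking nondeterministic one-counter automata}
\label{sec-nondet}

We now come to the main theorem.

\begin{theorem}
\label{thm-main}
$\MCL^*_1[\X,\F]$ and $\PMCL^*_1[\X,\F]$ are $\Sigma^0_1$-complete, and
$\MCL^\omega_1[\X,\F]$ and $\PMCL^\omega_1[\X,\F]$ are $\Sigma^1_1$-complete. Hardness
holds for one fixed pure sentence, over weakly deterministic automata without
zero-tests.
\end{theorem}

The upper bounds hold for all of first-order logic. Finite runs can be enumerated and
checked. In the infinitary case, one guesses a run together with the truth value of
every subformula under every valuation, and the correctness of this guess is an
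arithmetical condition.

For the lower bounds we reduce from Theorem~\ref{thm-minsky}, treating finite and
infinite words together. Given a Minsky machine, we first modify it as follows.
\begin{itemize}
\item We add a path labelled $z_1z_2$ from a new initial state to the old one.
\item We regard each original transition $t$ as a fresh letter, with no effect on the
counters. We replace the transition $t$ by a path labelled $t\,a_c$, $t\,z_c$ or
$t\,b_ca_cb_c$, according as its label is $a_c$, $z_c$ or $b_c$.
\end{itemize}
The new states are not accepting. Since $b_ca_cb_c$ has the same precondition and the
same effect as $b_c$, the answers to both questions of Theorem~\ref{thm-minsky} are
unchanged. Call the resulting finite automaton $\M$. It is deterministic, thanks to the
letters $t$. Each word that it accepts begins with $z_1z_2$ and satisfies:
\begin{itemize}
\item[($\ast$)] if counter $c$ becomes negative, then the $b_c$ at which this first
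happens is immediately followed by $a_c$.
\end{itemize}
Indeed, the last letter of $b_ca_cb_c$ only restores the value reached by the first.

\subsection{Numbering the instructions}

Let $I_c=\{a_c,z_c\}$ and $D_c=\{b_c,z_c\}$. Suppose that each position of a word is
given a natural number, called its \emph{height}. The heights are \emph{good} if, for
$c=1,2$:
\begin{itemize}
\item[(A)] for $S=I_c$ and for $S=D_c$, the positions with a letter in $S$ have, from
left to right, consecutive heights $h,h+1,h+2,\ldots$;
\item[(B)] no occurrence of $b_c$ has the same height as a later occurrence of $a_c$.
\end{itemize}
For instance, $1,2,2,3,3,4$ are good heights for $z_1a_1b_1a_1b_1z_1$.

\begin{lemma}
\label{lem-heights}
A word accepted by $\M$ is valid iff it can be given good heights.
\end{lemma}

\begin{proof}
We identify a position with the prefix $u$ that ends there. The value of counter $c$
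after $u$ equals $|u|_{I_c}-|u|_{D_c}$.

Suppose that the word is valid. Give $u$ the height $|u|_{I_c}$ if it ends in $I_c$, the
height $|u|_{D_c}$ if it ends in $D_c$, and the height $0$ if it ends with a fresh
letter. The first two rules agree at $z_c$, since the counter is zero there. Condition
(A) is clear. If $u$ ends with $b_c$, its height is $|u|_{D_c}\leq|u|_{I_c}$, while
every later $a_c$ has a height above $|u|_{I_c}$. This gives (B).

Conversely, take good heights. The two sequences in (A) start at the same position,
the initial $z_c$. So there is one integer $h_c$ such that, for both $S=I_c$ and
$S=D_c$, each $u$ ending in $S$ has height $h_c+|u|_S$. If $u$ ends with $z_c$, it
follows that $|u|_{I_c}=|u|_{D_c}$, so the counter is zero. If the counter first became
negative at $u$, then by ($\ast$) $u$ would end with $b_c$ and $ua_c$ would be a prefix.
As $|ua_c|_{I_c}=|u|_{D_c}$, these two positions would violate (B).
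\end{proof}

Condition (A) speaks about the \emph{next} position with a letter in $S$. The following
lemma lets us speak about \emph{some} later position instead.

\begin{lemma}
\label{lem-count}
A finite or infinite sequence of natural numbers has the form $h,h+1,h+2,\ldots$ iff its
terms are distinct and, for each term $n$ other than the last (if there is one), $n+1$
occurs later.
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency, note that if there is a last term, then the
sequence is finite and its maximum must be that term. So, in all cases, each term $n$
that is not the maximum has $n+1$ occurring later. The terms therefore form an interval,
and since each occurs once, they occur in increasing order.
\end{proof}

\subsection{The automaton}

We identify the letters of $\M$ with positive integers, using $1,\ldots,6$ for the six
instructions, and we write $\up$ for $\inc$ and $\down$ for $\dec$. Let
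\[
v_k=\up\up\,(\down\up)^k\,\down\down .
\]
To obtain $\A$ from $\M$, replace each transition $q\xrightarrow{k}q'$ by a path from
$q$ to $q'$ labelled $v_k\down\down$. Paths leaving the same state share their common
prefixes: the inner state reached from $q$ by reading $v$ is $\pair{q}{v}$. Then add a
loop labelled $\down$ on each state $q$ of $\M$, and a loop labelled $\up$ on each state
$\pair{q}{\up\up}$. The initial and accepting states are those of $\M$.

The automaton $\A$ has no zero-tests. It is weakly deterministic, because $\M$ is
deterministic, the words $v_k\down\down$ form a prefix code, and each loop uses a label
that did not yet leave its state.

A \emph{block} with \emph{letter} $k$ is a part of a run that reads
\[
\up^{\,i}\,(\down\up)^k\,\down^{\,j}\qquad(i\geq2,\ j\geq4).
\]
Its \emph{anchor} is the position at which its factor $v_k$ starts, and its
\emph{height} is the counter value at the anchor; see Figure~\ref{fig-block}. To find
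the anchors we use the pure sentences
\[
\tau=\store\,\X\X\,\test,\qquad\qquad
\lambda_k=\neg\tau\wedge\X\tau\wedge\X^2\tau\wedge\cdots\wedge\X^{2k+1}\tau
\wedge\neg\X^{2k+2}\tau .
\]

\begin{figure}[ht]
\[
\begin{array}{r|ccccccccccc}
\text{counter} & \cdots & n & n+1 & n+2 & n+1 & n+2 & n+1 & n & n-1 & n-2 & \cdots\\
\hline
 & & \text{anchor} & \tau & \tau & \tau & & & \text{upper} & \text{lower} & &
\end{array}
\]
\caption{A block with letter $1$ and height $n$. The upper and lower positions are used
in Corollary~\ref{cor-fo} only.}
\label{fig-block}
\end{figure}

\begin{lemma}
\label{lem-runs}
Each finite [resp.\ infinite] accepting run of $\A$ is a sequence of blocks whose
letters spell a finite [resp.\ infinite] word accepted by $\M$. Every accepted word,
with any heights that are at least $2$, arises in this way. In such a run, $\lambda_k$
holds exactly at the anchors of the blocks with letter $k$.
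\end{lemma}

\begin{proof}
Following the path for $q\xrightarrow{k}q'$, with any number of turns around its $\up$
loop and around the $\down$ loop on $q'$, reads a block with letter $k$. The counter is
nonnegative, so a run can neither begin with a $\down$ loop nor stay in one forever. An
accepting run cannot stay in a $\up$ loop forever either, since that state is not
accepting. This proves the first claim. For the second, a height $n\geq2$ is obtained
with $i=j=n+2$, which takes the counter from $0$ back to $0$.

The sentence $\tau$ holds iff the next two steps exist and have different labels. So the
maximal intervals of positions satisfying $\tau$ are of two kinds: the $2k+1\geq3$
positions just after the anchor of a block with letter $k$, and a single position where
two blocks meet. Now $\lambda_k$ says precisely that a maximal interval of length $2k+1$
starts at the next position.
\end{proof}

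\subsection{The formula}

For a set $S$ of letters, let $\lambda_S=\bigvee_{k\in S}\lambda_k$. For a sentence
$\psi$, let $\again\psi=\store\,\X\F(\test\wedge\psi)$. This sentence says that $\psi$
holds at some strictly later position with the same counter value. We define
\begin{align*}
\cnt(S)&=\G\Big(\lambda_S\Rightarrow\big(\neg\again\lambda_S\ \wedge\
\X(\F\lambda_S\Rightarrow\again\lambda_S)\big)\Big),\\
\Phi&=\bigwedge_{c=1,2}\Big(\cnt(I_c)\ \wedge\ \cnt(D_c)\ \wedge\
\G(\lambda_{b_c}\Rightarrow\neg\again\lambda_{a_c})\Big).
\end{align*}
The sentence $\Phi$ is pure, has one register, uses only $\X$, $\F$ and
$\G=\neg\F\neg$, and does not depend on $\M$.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Consider an accepting run of $\A$. Call a block with a letter in $S$ an $S$-block. By
Lemma~\ref{lem-runs}, $\lambda_S$ holds exactly at the anchors of $S$-blocks. At such an
anchor, of height $n$, the sentence $\neg\again\lambda_S$ says that no later $S$-block
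has height $n$. The next position has value $n+1$ and is not an anchor. Hence
$\X(\F\lambda_S\Rightarrow\again\lambda_S)$ says that if there is a later $S$-block,
then there is a later one of height $n+1$. By Lemma~\ref{lem-count}, $\cnt(S)$ thus
expresses (A) for $S$. The third conjunct expresses (B). So the run satisfies $\Phi$ iff
its heights are good.

Good heights remain good when $2$ is added to all of them. By Lemma~\ref{lem-runs},
therefore, $\A\models^*\Phi$ [resp.\ $\A\models^\omega\Phi$] iff $\M$ accepts a finite
[resp.\ infinite] word that can be given good heights. By Lemma~\ref{lem-heights}, this
means a valid word, and Theorem~\ref{thm-minsky} applies.
\end{proof}

The same automaton serves for first-order logic.

\begin{corollary}
\label{cor-fo}
$\MCF^*_2[\sim,<]$ and $\PMCF^*_3$ are $\Sigma^0_1$-complete, and
$\MCF^\omega_2[\sim,<]$ and $\PMCF^\omega_3$ are $\Sigma^1_1$-complete, even over weakly
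deterministic automata without zero-tests.
\end{corollary}

\begin{proof}
The sentence $\Phi$ is built from $\tau$ by Boolean connectives, $\X$, $\F$ and
$\again$. At position $x$, $\tau$ reads
$\exists y\,\exists z\,(y=x+1\wedge z=y+1\wedge x\sim z)$. Each of $\X$, $\F$ and
$\again$ quantifies one position, relates it to the current one, and evaluates a
sentence there. Reusing variables, we obtain a pure equivalent of $\Phi$ with three
variables.

With two variables and without $+1$, we locate the blocks by their states. Let $U_k(x)$
[resp.\ $L_k(x)$] say that the state at $x$ has the form $\pair{q}{v_k}$ [resp.\
$\pair{q}{v_k\down}$], and extend this to sets of letters by disjunction. A block with
letter $k$ and height $n$ has exactly one \emph{upper} position satisfying $U_k$, with
value $n$, and exactly one \emph{lower} position satisfying $L_k$, with value $n-1$.
Blocks with other letters have no such positions. Write $(\again P)(x)$ for
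$\exists y\,(x<y\wedge x\sim y\wedge P(y))$. At the upper position of a block of height
$n$, $\again U_S$ says that a later $S$-block has height $n$, and $\again L_S$ says that
a later $S$-block has height $n+1$. By Lemma~\ref{lem-count}, (A) for $S$ is expressed
by
\[
\forall x\,\Big(U_S(x)\Rightarrow\Big(\neg(\again U_S)(x)\wedge
\big((\exists y\,(x<y\wedge U_S(y)))\Rightarrow(\again L_S)(x)\big)\Big)\Big),
\]
and (B) is expressed by $\forall x\,(U_{b_c}(x)\Rightarrow\neg(\again U_{a_c})(x))$. The
conjunction of these sentences can thus replace $\Phi$ in the proof of
Theorem~\ref{thm-main}.
\end{proof}

\section{Conclusion}

We have reproved the undecidability theorem of~\cite{DLS10}, with its refinements, from
one automaton construction. The proof also locates the difference between model checking
and satisfiability. A logic with equality tests can ask for a value to recur, and a
counter places the value $n+1$ next to the value $n$. Together they number the
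occurrences of an event, and comparing two such numberings is an exact zero-test. Our
two-variable sentence reads control states, as does the one in~\cite{DLS10}, so the
argument says nothing about pure sentences with two variables.

\end{document}
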